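\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\ar}{\mathsf{a}}
\newcommand{\wm}{\omega_{\mathrm{mer}}}
\newcommand{\wl}{\omega_{\mathrm{lon}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\bilip}{bilip}
\DeclareMathOperator{\re}{Re}

\title{Effective drilling and filling with no bound on total length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

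\begin{abstract}
We show that the effect of drilling a geodesic link out of a tame hyperbolic 3-manifold is controlled by the length $m$ of its longest component, however many components there are. On $\epsilon$--thick parts the bilipschitz constant satisfies $\log J\le 6300\,m/\epsilon^2$, and the order $m/\epsilon^2$ is optimal. The control extends over all tubes and cusps not involved in the drilling. This strengthens the effective drilling theorem of Futer, Purcell, and Schleimer, and requires none of the sparsity assumed by Hamenst\"adt and J\"ackel. We also prove a filling theorem whose hypothesis concerns each slope separately. The main tool is a uniform pointwise bound on harmonic deformations of cone-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A long Dehn filling of a cusped hyperbolic 3-manifold is hyperbolic, and it resembles the cusped manifold outside a neighborhood of a short geodesic link \cite{Thurston}. A drilling theorem starts from the link and makes this resemblance uniform over all manifolds. Brock and Bromberg \cite{BB:density} proved the first bilipschitz drilling theorem, using the cone deformations of Hodgson and Kerckhoff \cite{HK:rigidity,HK:universal} and Bromberg \cite{Bromberg}. It applies to geometrically finite manifolds without rank-1 cusps, and asks that the total length of the link lie below an unspecified constant.

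Futer, Purcell, and Schleimer found explicit constants, first in finite volume \cite{FPS:finite} and then for all tame manifolds. In their statement, $N^{\ge\epsilon}$ is the set of points of $N$ with injectivity radius at least $\epsilon/2$.

\begin{theorem}[{\cite[Theorem 1.2]{FPS:tame}}]\label{Thm:FPS}
Let $0<\epsilon\le\log3$ and $J>1$. Suppose that a geodesic link $\Sigma$ in a tame hyperbolic 3-manifold $Y$ has total length
\[
\ell<\frac14\min\left\{\frac{\epsilon^5}{6771\cosh^5(0.6\epsilon+0.1475)},\ \frac{\epsilon^{5/2}\log J}{11.35}\right\}.
\]
Let $Z$ be the hyperbolic structure on $Y-\Sigma$ having the end invariants of $Y$. Then there are $J$--bilipschitz inclusions $Y^{\ge\epsilon}\hookrightarrow Z^{\ge\epsilon/1.2}$ and $Z^{\ge\epsilon}\hookrightarrow Y^{\ge\epsilon/1.2}$.
\end{theorem}

A bound on total length forces the components to become shorter as their number grows. Hamenst\"adt and J\"ackel \cite{HJ} allow arbitrarily many components in finite volume, with ineffective constants, provided that the components are sparse: the number of their Margulis tubes within distance $r$ of any point must be $O(e^{\kappa r})$ for a fixed $\kappa<1$.

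Our main result needs neither a bound on total length nor sparsity.

\begin{theorem}[Drilling, thick parts]\label{Thm:Main}
Let $0<\epsilon\le\log3$. Let $\Sigma$ be a geodesic link of total length $\ell$ in a tame hyperbolic 3-manifold $Y$. Suppose that its longest component has length
\[
m<\min\left\{\frac1{50000},\ \frac{\epsilon^2}{10000}\right\},
\]
and define $J$ by
\[
\log J=\min\left\{\Big(5200+\frac{13}{\epsilon^2}\Big)m,\ \ \frac{35\,\ell}{\epsilon^2}\right\}.
\]
Let $Z$ be the hyperbolic structure on $Y-\Sigma$ having the end invariants of $Y$. Then there are $J$--bilipschitz inclusions
\[
\varphi\colon Y^{\ge\epsilon}\hookrightarrow Z^{\ge\epsilon/1.12},\qquad
\psi\colon Z^{\ge\epsilon}\hookrightarrow Y^{\ge\epsilon/1.12}.
\]
\end{theorem}

The first term in the minimum is at most $6300\,m/\epsilon^2$. The second is included so that Theorem~\ref{Thm:Main} contains Theorem~\ref{Thm:FPS} for every $\epsilon$ and $J$. Indeed, the hypothesis of Theorem~\ref{Thm:FPS} implies $\ell<1.4\cdot10^{-5}$, $\ell<\epsilon^2/20000$, and $\log J>43\,\ell/\epsilon^2$. Even for a knot, the exponents $5$ and $5/2$ both improve to $2$.

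Theorem~\ref{Thm:FPS} gives no control in the thin parts of $Y$. Our map extends over all of them, except for small tubes about $\Sigma$. To state this, let $U_j$ be the tube about the component $\sigma_j\subset\Sigma$ whose boundary has area $0.8$. These tubes are embedded and disjoint. For $y\in U_j$, let $\ar(y)$ be the area of the equidistant torus through $y$, and put $\ar=0.8$ outside the tubes. Define $\ar$ on $Z$ in the same way, using horocusps about the new cusps. Write $\bilip(\varphi,y)$ for the infimum of the bilipschitz constants of $\varphi$ on neighborhoods of $y$.

\begin{theorem}[Drilling, including thin parts]\label{Thm:Thin}
Let $\Sigma$ be a geodesic link in a tame hyperbolic 3-manifold $Y$, whose longest component has length $m<1/50000$. Let $Z$ be as above. Then there is an embedding $\varphi$ of $\{\ar>1000m\}\subset Y$ into $Z$ such that
\[
\log\bilip(\varphi,y)\le5200\,m+\frac{4m}{\ar(y)},\qquad
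\frac12\le\frac{\ar(\varphi(y))}{\ar(y)}\le2
\]
for every $y$ in its domain. The image of $\varphi$ contains $\{\ar>2000m\}\subset Z$.
\end{theorem}

The order of these bounds cannot be improved.

\begin{theorem}[Sharpness]\label{Thm:Sharp}
For each one-cusped, finite-volume hyperbolic 3-manifold $Z$, there are $c,\epsilon_0>0$ with the following property. Let $\epsilon<\epsilon_0$, and let $Y$ be a hyperbolic Dehn filling of $Z$ whose core is a geodesic of length $m<c\epsilon^2$. Then every $J$--bilipschitz embedding $Y^{\ge\epsilon}\hookrightarrow Z$ has $\log J\ge c\,m/\epsilon^2$.
\end{theorem}

There is also a version with hypotheses on the cusped manifold. The \emph{normalized length} of a slope is its length on a cusp torus that has been rescaled to unit area.

\begin{theorem}[Filling]\label{Thm:Filling}
Let $Z$ be a finite-volume hyperbolic 3-manifold. Choose slopes on any number of distinct cusps, with normalized lengths $L_j\ge615$. Then the filled manifold has a hyperbolic structure $Y$ in which the cores form a geodesic link, with lengths $\ell_j$ satisfying
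\[
\frac1{1.2}\cdot\frac{2\pi}{L_j^2}\le\ell_j\le1.2\cdot\frac{2\pi}{L_j^2}.
\]
In particular, Theorem~\ref{Thm:Thin} applies to $Y$ and $Z$.
\end{theorem}

Hyperbolicity of $Y$ was already known under a much weaker bound on each $L_j$ \cite[Theorem 5.12]{HK:universal}. The known effective control on the cores and on the metric assumes that $\sum_jL_j^{-2}$ is small \cite{HK:shape,FPS:finite}.

We do not claim that our numerical constants are optimal. In finite volume, for links with few components and for $\epsilon$ not small, the constants of \cite{FPS:finite} are better than ours. Also, our maps are only bilipschitz, whereas \cite{HJ} compares the metrics in the $C^2$ topology.

\subsection{From global bounds to local bounds}
Along a cone deformation, the rate of change of the metric is a harmonic tensor field. The arguments of \cite{BB:density,FPS:finite} bound its $L^2$ norm over the complement of the tubes, and every component of $\Sigma$ contributes to that norm. We instead weight the norm by $e^{-2\rho}$, where $\rho$ is the distance to a given point. The exponent $2$ comes from the inflexibility estimate of Brock and Bromberg \cite[Section 3]{BB:inflex}. Weighted estimates with smaller exponents go back to Tian and underlie \cite{HJ}.

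Volume can grow like $e^{2\rho}$, so one might expect the contributions of the tubes to have an unbounded sum. The new ingredient, Proposition~\ref{Prop:Count}, is that this sum is uniformly bounded. The reason is that each tube contains short loops, so a definite fraction of the shortest paths that enter it stop being shortest there.

\subsection{Organization}
Section~\ref{Sec:Tools} recalls the deformation theory, and Section~\ref{Sec:Tubes} contains two lemmas on tubes. Section~\ref{Sec:Count} bounds the sum over tubes, and Section~\ref{Sec:Pointwise} deduces the pointwise estimate. Section~\ref{Sec:Integrate} integrates that estimate along a cone deformation. The drilling and filling theorems follow in Section~\ref{Sec:Drilling}, by passing to geometric limits as in \cite{FPS:tame}. Theorem~\ref{Thm:Sharp} is proved in Section~\ref{Sec:Sharp}.

\section{Tools from cone deformations}\label{Sec:Tools}

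This section fixes notation and states the results about cone-manifolds that we use. All manifolds are orientable, and hyperbolic manifolds are complete and non-elementary. An embedding is $J$--\emph{bilipschitz} if it changes the length of every path by a factor of at most $J$. A point is $\delta$--\emph{thick} if it is the center of an embedded nonsingular ball of radius $\delta/2$.

\subsection{Cone-manifolds and tubes}
Let $M$ be a closed hyperbolic cone-manifold with singular link $\Sigma=\sigma_1\cup\dots\cup\sigma_k$ and common cone angle $\alpha\in(0,2\pi]$. Put $X=M-\Sigma$. Let $\ell_j$ be the length of $\sigma_j$, and set
\[
\A_j=\alpha\ell_j,\qquad \A=\max_j\A_j,\qquad \A_*=\Big(\sum_j\A_j^2\Big)^{1/2}.
\]
Near $\sigma_j$ the metric is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,d\zeta^2$. The flat torus of radius $r$ has area
\begin{equation}\label{Eqn:Area}
\ar=\tfrac12\A_j\sinh2r,\qquad\text{so}\qquad \partial_r\log\ar=2\coth2r.
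\end{equation}
Let $U_j$ be the open tube on which $\ar<0.8$, and let $R_j$ be its radius.

\begin{definition}
The cone-manifold $M$ is \emph{admissible} if $\A\le1/6250$ and the tubes $U_j$ are embedded and disjoint. In that case we put $\ar=0.8$ outside the tubes. By \eqref{Eqn:Area}, every $R_j$ exceeds $4.95$.
\end{definition}

A flat torus of area $a$ has a closed geodesic of length $w$ with $w^2\le2a/\sqrt3$. For $a\le0.8$ this gives $w<0.962$. A peripheral element $\gamma$ translates the coordinates $(\theta,\zeta)$ by a vector $(\theta_\gamma,\zeta_\gamma)$. If $|\theta_\gamma|<\pi$, then at each point of radius $r$ it is represented by a geodesic loop in the tube. The length $d_\gamma$ of this loop is at most the flat length of $\gamma$, and
\begin{equation}\label{Eqn:Displace}
\sinh^2(d_\gamma/2)=\cosh^2r\,\sinh^2(\zeta_\gamma/2)+\sinh^2r\,\sin^2(\theta_\gamma/2).
\end{equation}

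In a hyperbolic 3-manifold, Meyerhoff \cite{Meyerhoff} showed that the closed geodesics of length $\lambda<0.107$ have disjoint embedded tubes, with radii given by
\[
\sinh^2r=\frac12\Big(\frac{\sqrt{1-2q}}{q}-1\Big),\qquad q=\cosh\sqrt{4\pi\lambda/\sqrt3}-1.
\]
For $\lambda\le1/50000$, such a tube has boundary area greater than $0.86$. He also showed that rank-2 cusps have disjoint horocusps of boundary area at least $\sqrt3/2$. Thus $\ar$ is well defined on the manifolds $Y$ and $Z$ of the introduction.

\subsection{Families of cone-manifolds}

\begin{theorem}[Hodgson--Kerckhoff]\label{Thm:Families}
Consider hyperbolic cone structures on a closed pair $(M,\Sigma)$, with cone angles at most $2\pi$.
\begin{enumerate}
\item These structures are locally parametrized by their cone angles \cite[Theorem 4.8]{HK:rigidity}.
\item Suppose that a smooth path of such structures has bounded volume, and has disjoint embedded tubes about $\Sigma$ of radius bounded below. If the cone angles converge, then the structures converge to a cone structure on $(M,\Sigma)$ with the limiting angles. Angle $0$ means the complete structure on $M-\Sigma$ \cite[Theorem 1.2]{HK:universal}.
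\end{enumerate}
\end{theorem}

\subsection{Harmonic forms}
The flat bundle $E$ of infinitesimal isometries over $X$ is identified with $TX\otimes\CC$. Its differential is $d_E=D+T$, where $D$ is the exterior covariant derivative and $T$ is a bounded operator of order zero. For a section $\xi$, the symmetric part of $d_E\xi$ is $\sym\nabla\xi$.

We regard $E$--valued $1$--forms as complex $3\times3$ matrices, with Hilbert--Schmidt norm $|\cdot|$ and operator norm $\|\cdot\|$. A real symmetric traceless matrix satisfies $\|\eta\|\le\sqrt{2/3}\,|\eta|$. We call a form $\omega$ \emph{harmonic} if it is symmetric, traceless, and divergence-free, and satisfies $*D\omega=-i\omega$.

Put $S=\sinh r$ and $C=\cosh r$. In the orthonormal frame parallel to $(\partial_r,\partial_\theta,\partial_\zeta)$, the two standard harmonic forms on a tube are
\[
\wm=\begin{pmatrix}\frac{-1}{S^2C^2}&0&0\\[2pt]0&\frac1{S^2}&\frac{-i}{SC}\\[2pt]0&\frac{-i}{SC}&\frac{-1}{C^2}\end{pmatrix},\qquad
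\wl=\begin{pmatrix}\frac{-1}{C^2}&0&0\\[2pt]0&-1&\frac{-iS}{C}\\[2pt]0&\frac{-iS}{C}&1+\frac1{C^2}\end{pmatrix}.
\]
From these matrices,
\begin{equation}\label{Eqn:Norms}
\tfrac12|\wm|\le\|\re\wm\|=\frac1{\sinh^2r}=\frac{\A_j\coth r}{\ar},\qquad |\wl|^2=4+2\sech^4r.
\end{equation}

Now take a smooth family of cone metrics $g_t$ on $X$ with common angle $\alpha=e^t$. For a vector field $v$ on $X$, the \emph{strain} of $W=\partial_t+v$ is $\frac12\dot g_t+\sym\nabla v$. Its operator norm bounds the logarithmic rate at which the flow of $W$ changes lengths.

\begin{theorem}[{\cite{HK:rigidity}; see \cite[Section 2]{HK:universal}}]\label{Thm:Hodge}
For each $t$, the derivative of the family is represented by a harmonic form $\omega$ on $X$ with the following properties.
\begin{enumerate}
\item The real part $\eta=\re\omega$ is the strain of $\partial_t+v$, for some smooth vector field $v$.
\item On $U_j-\sigma_j$ we have $\omega=-\frac12\wm+b_j\wl+\omega_c$, where $b_j\in\CC$ and $\omega_c$ is $d_E$--exact and square integrable.
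\item The complex length $\mathcal L=\zeta_\gamma+i\theta_\gamma$ of a peripheral element of $U_j$ satisfies $\dot{\mathcal L}=\mathcal L+2b_j\re\mathcal L$. In particular, $\frac{d}{dt}\log(\ell_j/\alpha)=2\re b_j$.
\end{enumerate}
\end{theorem}

\section{Tubes and thick points}\label{Sec:Tubes}

The first lemma shows that the tubes $U_j$ cannot collide during a deformation. It is a simple variant of the packing argument in \cite[Section 4]{HK:universal}.

\begin{lemma}\label{Lem:Persist}
In an admissible cone-manifold, the closures of the $U_j$ are embedded and disjoint.
\end{lemma}

\begin{proof}
Otherwise $\partial U_i$ is tangent to $\partial U_j$ at some point, possibly with $i=j$. The normal ray leaving $U_i$ at that point runs radially into $U_j$. Every point of $\partial U_i$ has distance greater than $2$ from $\Sigma$. Hence the normal exponential map of $\sigma_i$ is a local isometry on $\{0<r\le R_i+2\}$.

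Let $\gamma$ be a shortest closed geodesic of $\partial U_i$, of length $w<0.962$. For $0<s\le2$, let $p_s$ be the point of the ray with $r=R_i+s$. The segment from $p_s$ to $\gamma p_s$ exponentiates to a geodesic loop $c_s\subset X$, based at depth $s$ in $U_j$. By \eqref{Eqn:Displace}, the length $d$ of $c_2$ satisfies
\[
\sinh(d/2)\le1.001\,e^2w/2<3.56<\sinh2.
\]
Thus $d<4$, and so $c_2\subset U_j$.

The distance to $\sigma_j$ is convex along geodesics in $U_j$. So whenever $c_s$ lies in $U_j$, all of it lies at depth at least $s$. The set of such $s$ is therefore open and closed in $(0,2]$, and hence is all of $(0,2]$. But for small $s$ the segment dips below $r=R_i$. Then $c_s$ meets $\partial U_i$, which is disjoint from $U_j$. This is a contradiction.
\end{proof}

The second lemma compares thickness with $\ar$. It holds in an admissible cone-manifold, in $Y$ with $\A=2\pi m$, and in $Z$ with $\A=0$.

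\begin{lemma}\label{Lem:Thick}
Let $x$ be $\delta$--thick, where $\delta\le\log3$ and $\A\le\delta^2/500$. Put $B=B(x,\delta/2)$.
\begin{enumerate}
\item We have $\ar(x)\ge\min\{0.8,\,0.86\,\delta^2\}\ge0.66\,\delta^2$. On $B$ we have $\ar\ge e^{-1.001\delta}\ar(x)\ge0.21\,\delta^2$, and $r\ge2.5$ wherever $r$ is defined.
\item A $J$--bilipschitz embedding of $B$ into the nonsingular part of a hyperbolic manifold or cone-manifold sends $x$ to a $(\delta/J)$--thick point.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Eqn:Area}, we have $r\ge2.5$ and $\partial_r\log\ar\le2.001$ wherever $\ar\ge0.21\,\delta^2$. The torus of area $\min\{0.8,0.86\,\delta^2\}$ has a closed geodesic $\gamma$ shorter than $\delta$, and $|\theta_\gamma|<\pi$. By \eqref{Eqn:Displace}, every point inside this torus lies on a geodesic loop shorter than $\delta$. The same is true in a horocusp. This proves (1).

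For (2), a path of length less than $\delta/(2J)$ from the image of $x$ cannot leave the image of $B$. That image is simply connected, so it develops into $\HH^3$. Hence distinct geodesics of length less than $\delta/(2J)$ from the image of $x$ have distinct endpoints.
\end{proof}

\section{Summing over the tubes}\label{Sec:Count}

In this section and the next, $M$ is admissible and $\alpha<2\pi$. Let $\Col_j\subset U_j$ be the collar $\{R_j-1<r<R_j\}$. The following bound is the reason that the number of components plays no role.

\begin{proposition}\label{Prop:Count}
Let $x\in X$ and $\rho=d(x,\cdot)$. Then
\[
\sum_j\int_{\Col_j}\sech^2\rho\ \le\ 9\vol B(x,1).
\]
\end{proposition}

\begin{proof}
Put $u=\cosh\rho$ and $h=u^{-2}$. We construct a positive measure $\mu$ of controlled total mass, and then show that each collar carries a definite share of it.

\smallskip
\emph{Step 1: the measure.} Since $\alpha<2\pi$, a shortest path from $x$ to a point $y\in X$ misses $\Sigma$. Develop a neighborhood of this path into $\HH^3$. This gives a smooth function $\tilde u\ge u$ near $y$, with $\tilde u(y)=u(y)$ and $\Hess\tilde u=\tilde u\,g$. Therefore $u$ is locally semiconcave on $X$, and
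\[
\nu=u\,g-\Hess u
\]
is a positive semidefinite tensor-valued measure. Since $|\nabla u|^2=u^2-1$ almost everywhere, the chain rule gives
\[
\Delta h=\mu-6h^2,\qquad\text{where}\quad\mu=2u^{-3}\tr\nu\ge0.
\]
The function $h$ is Lipschitz, and the tori about $\Sigma$ have area tending to $0$. So $\Sigma$ contributes no boundary term to the divergence theorem. Apply that theorem to $X$, and to the tubes bounded by the tori in $\Col_j$. After integrating the latter over the radius, we obtain
\begin{equation}\label{Eqn:Flux}
\mu(X)=6\int_Mh^2,\qquad \int_{\Col_j}\partial_rh\ge-6\int_{U_j}h^2.
\end{equation}

\smallskip
\emph{Step 2: the mass of a collar.} Take the homotopy class of a shortest closed geodesic on $\partial U_j$. Its flat geodesic representatives foliate $\Col_j$ by loops of length $w$, where $w^2\le1.6/\sqrt3$. Let $e$ be the unit tangent field to these loops. It is divergence-free, and $\nabla_ee=-\kappa\,\partial_r$ with $\tanh r\le\kappa\le\coth r$. As $r>3.95$, we have $|\kappa-1|\le0.001$. Thus
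\begin{equation}\label{Eqn:Loop}
\nu(e,e)=u-\kappa\,\partial_ru-e(eu).
\end{equation}

Since $|\nabla\tilde u|\le\tilde u$, the restriction of $u$ to each loop satisfies $u''\le2.001\,u$ in the support sense. Let $\bar u$ be the function whose value on each loop is the maximum of $u$ on that loop. Sturm comparison, starting from the minimum of $u$ on the loop, gives
\[
u\le\bar u\le\cosh\big(\sqrt{2.001}\,w/2\big)\,u\le1.241\,u.
\]
Hence $0.52\,u^{-3}\le\bar u^{-3}\le u^{-3}$.

Multiply \eqref{Eqn:Loop} by $2\bar u^{-3}$ and integrate over $\Col_j$. The last term integrates to zero, because $\bar u$ is constant along $e$. Also $u-\partial_ru\ge0$, and $u-\kappa\,\partial_ru\ge(u-\partial_ru)-0.001\,u$. Therefore
\begin{align*}
\mu(\Col_j)&\ge\int_{\Col_j}2\bar u^{-3}\nu(e,e)=\int_{\Col_j}2\bar u^{-3}(u-\kappa\,\partial_ru)\\
&\ge0.52\int_{\Col_j}2u^{-3}(u-\partial_ru)-0.002\int_{\Col_j}h\\
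&=1.038\int_{\Col_j}h+0.52\int_{\Col_j}\partial_rh.
\end{align*}

\smallskip
\emph{Step 3: summation.} The tubes are disjoint, so summing over $j$ and using \eqref{Eqn:Flux} gives
\[
1.038\sum_j\int_{\Col_j}h\le1.52\cdot6\int_Mh^2.
\]
It remains to check that $\int_Mh^2\le\vol B(x,1)$. Use polar coordinates at $x$, and consider a direction whose geodesic minimizes up to time $\tau$. We need
\[
\int_0^\tau\sech^4\rho\,\sinh^2\rho\,d\rho\le\int_0^{\min\{\tau,1\}}\sinh^2\rho\,d\rho.
\]
This is clear for $\tau\le1$. For $\tau>1$, the left side is at most $1/3$, while the right side is $(\sinh2-2)/4>0.4$.
\end{proof}

\section{Pointwise bounds on harmonic forms}\label{Sec:Pointwise}

Let $\omega$ be the form of Theorem~\ref{Thm:Hodge}. The main result of this section says that $\omega$ is uniformly small, apart from its explicit singular term.

\begin{theorem}\label{Thm:Pointwise}
Let $M$ be admissible, with $\alpha<2\pi$.
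\begin{enumerate}
\item Outside the tubes, $|\omega|\le1660\,\A$. At points of $U_j$ with $r\ge2$, we have $|\omega+\frac12\wm|\le1660\,\A$.
\item For every $j$, we have $|b_j|\le1174\,\A$.
\item Suppose $\delta\le1$ and $\A\le\delta^2/500$. Then $\|\eta\|<(3\A+2\A_*)/\delta^2$ at every $\delta$--thick point.
\end{enumerate}
\end{theorem}

We begin by removing the singular term. Define a Lipschitz function $\chi$ to be $0$ outside the tubes, $1$ on $U_j-\Col_j$, and affine in $\ar$ on $\Col_j$. Set
\[
\beta=\omega+\tfrac12\chi\,\wm,\qquad f=*D\beta+i\beta=\tfrac12*(d\chi\wedge\wm).
\]
The form $f$ is supported in the collars. Across $\Col_j$, the function $\ar$ changes by at least $0.8(1-e^{-2})$. So \eqref{Eqn:Area} and \eqref{Eqn:Norms} give
\begin{equation}\label{Eqn:Source}
|f|\le\frac{2\coth2r\,\coth r}{0.8(1-e^{-2})}\,\A_j\le2.9\,\A_j\quad\text{on }\Col_j.
\end{equation}
Moreover $1-\chi\le\ar/0.8$, so
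\begin{equation}\label{Eqn:Remainder}
|\omega+\tfrac12\wm-\beta|\le1.3\,\A\quad\text{on }U_j-\sigma_j.
\end{equation}

The next lemma is a weighted form of the Hodgson--Kerckhoff boundary formula. Compare \cite[Section 3]{BB:inflex}.

\begin{lemma}\label{Lem:Energy}
For every Lipschitz function $\Phi\ge0$ on $M$,
\[
\int_M\big(\Phi-\tfrac12|\nabla\Phi|\big)|\beta|^2\le\int_M\Phi\,|f|\,|\beta|.
\]
\end{lemma}

\begin{proof}
First let $\beta=p+iq$ be any Lipschitz form with compact support in $X$, and write $*D\beta+i\beta=f_1+if_2$. Let $P=q\wedge p$ be the real $2$--form obtained using the inner product on values. Then $|P|\le\frac12|\beta|^2$. Since $*Dp=q+f_1$ and $*Dq=-p+f_2$, we have
\[
*dP=\langle*Dq,p\rangle-\langle q,*Dp\rangle=-|\beta|^2+\langle f_2,p\rangle-\langle f_1,q\rangle.
\]
Multiplying by $\Phi$ and integrating by parts proves the inequality in this case.

It now suffices to approximate our $\beta$ by compactly supported forms $\beta_n$, so that $\beta_n\to\beta$ and $D\beta_n\to D\beta$ in $L^2$. This is a local question near $\sigma_j$, where $\beta=b_j\wl+d_E\xi$ and $d_E\xi\in L^2$. A curve in a 3-manifold has zero capacity: there are cutoff functions vanishing near $\sigma_j$ and tending to $1$, whose gradients tend to $0$ in $L^2$. These cutoffs approximate the bounded form $\wl$.

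For the exact term, integrate the inequality $|\partial_r|\xi||\le|d_E\xi|+\mathrm{const}\cdot|\xi|$ radially. By Cauchy--Schwarz, the $L^2(d\theta\,d\zeta)$ norm of $\xi$ on the torus of radius $r$ is $O(|\log r|^{1/2})$. Thus $\xi$ and $\nabla\xi$ lie in $L^2$. By truncating and cutting off, we can write $\xi$ as an $H^1$ limit of smooth sections $\xi_n$ that vanish near $\sigma_j$. Then $d_E\xi_n\to d_E\xi$ in $L^2$. The forms $Dd_E\xi_n=-Td_E\xi_n$ also converge in $L^2$, as required.
\end{proof}

To pass from integrals to values we use two more lemmas. The first is a variant of the mean value inequality of Hodgson and Kerckhoff; see \cite{Bromberg}. The second lets us apply it at thin points. A count of preimages serves a similar purpose in \cite{HJ}.

\begin{lemma}\label{Lem:Mean}
If $\hat\omega$ is harmonic on a ball $B\subset\HH^3$ with center $x$ and radius $\delta/2\le1$, then
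\[
\pi(\delta-\sin\delta)\,|\hat\omega(x)|^2\le\int_B|\hat\omega|^2.
\]
\end{lemma}

\begin{proof}
On symmetric, traceless, divergence-free tensors in $\HH^3$, we have $(*D)^2=\nabla^*\nabla-3$. So $\nabla^*\nabla\hat\omega=2\hat\omega$, and Kato's inequality gives $\Delta|\hat\omega|\ge-2|\hat\omega|$. Let $F(\rho)$ be $\sinh\rho$ times the mean of $|\hat\omega|$ on the sphere of radius $\rho$. Then $F''\ge-F$, with $F(0)=0$ and $F'(0)=|\hat\omega(x)|$. Hence $F(\rho)\ge|\hat\omega(x)|\sin\rho$. By Cauchy--Schwarz, the integral is at least $4\pi\int_0^{\delta/2}F^2$, which gives the result.
\end{proof}

\begin{lemma}\label{Lem:Multiplicity}
Suppose $d(x,\Sigma)\ge2$. Let $\Pi\colon\widetilde B\to B(x,1)$ be the local isometry from a unit ball in $\HH^3$ that sends the center to $x$. Then each point has at most $\pi(\sinh4-4)/\vol B(x,1)$ preimages under $\Pi$.
\end{lemma}

\begin{proof}
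Let $y_1,\dots,y_n$ be preimages of one point. Choose isometries $g_i$ of $\HH^3$ taking $y_i$ to a common point $o$, so that the maps $\Pi\circ g_i^{-1}$ agree near $o$. These maps agree on the convex intersections of the balls $g_i\widetilde B$. So they define a local isometry on the union of those balls, which lies in the ball of radius $2$ about $o$.

The centers of the $g_i\widetilde B$ are distinct, since $\Pi$ is injective near the center of $\widetilde B$. A path of length less than $1$ from $x$ has a lift starting at each center, and these lifts have distinct endpoints. So the union covers $B(x,1)$ at least $n$ times. Its volume is at most $\pi(\sinh4-4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Pointwise}]
(1) Let $K$ be the maximum of $|\beta|$ on the compact set $\{d(\cdot,\Sigma)\ge2\}$, attained at $x$. Put $\rho=d(x,\cdot)$, $B=B(x,1)$, and $\Phi=\min\{1,e^{-2(\rho-1)}\}$. Almost everywhere, $\Phi-\frac12|\nabla\Phi|$ is the indicator function of $B$. Also $\Phi\le\cosh^2(1)\sech^2\rho$. Lemma~\ref{Lem:Energy}, \eqref{Eqn:Source}, and Proposition~\ref{Prop:Count} give
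\[
\int_B|\beta|^2\le2.9\,\A K\cosh^2(1)\cdot9\vol B\le62.2\,\A K\vol B.
\]
The volume of $B$ cancels when we apply Lemma~\ref{Lem:Multiplicity}:
\begin{equation}\label{Eqn:Lifted}
\int_{\widetilde B}|\Pi^*\beta|^2\le62.2\,\pi(\sinh4-4)\,\A K.
\end{equation}

Next we find a harmonic form $\hat\omega$ on $B$ with $|\hat\omega-\beta|\le69\,\A$. If $B$ lies in one tube, take $\hat\omega=\omega+\frac12\wm$ and use \eqref{Eqn:Remainder}. Otherwise take $\hat\omega=\omega$. In that case $r>R_j-2>2.95$ on $B\cap U_j$, so
\[
|\hat\omega-\beta|\le\frac1{\sinh^2(R_j-2)}\le\frac{1.006\,e^4}{\sinh R_j\cosh R_j}\le69\,\A.
\]
Apply Lemma~\ref{Lem:Mean} to $\Pi^*\hat\omega$, with $\delta=2$. Using \eqref{Eqn:Lifted} and the triangle inequality, we get
\[
K\le\sqrt{62.2\,\frac{\sinh4-4}{2-\sin2}\,\A K}+69\,\A\left(1+\sqrt{\frac{\sinh2-2}{2-\sin2}}\right)\le\sqrt{1330\,\A K}+154\,\A.
\]
This forces $K\le1650\,\A$. Together with \eqref{Eqn:Remainder}, it proves (1).

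\smallskip
(2) For a vector field $\xi$ on the tube, the averages of $(\sym\nabla\xi)_{22}$ and $(\sym\nabla\xi)_{33}$ over a torus are $\coth r$ and $\tanh r$ times the average of the radial component of $\xi$. Consider the functional that sends a tensor $\tau$ to the average of $\tau_{33}-\tanh^2r\,\tau_{22}$. It therefore vanishes on $\omega_c$, and it equals $2$ on $\wl$. Applying it to $\omega+\frac12\wm$ gives $2|b_j|\le\sqrt2\cdot1660\,\A$.

\smallskip
(3) Each collar has volume at most $0.4(1-e^{-2})$. Lemma~\ref{Lem:Energy} with $\Phi=1$ therefore gives $\|\beta\|_{L^2}\le\|f\|_{L^2}\le1.71\,\A_*$. Let $x$ be $\delta$--thick. By Lemma~\ref{Lem:Thick}, we have $\ar\ge0.294\,\delta^2$ and $r\ge2.5$ on $B(x,\delta/2)$. So $|\omega-\beta|\le3.45\,\A/\delta^2$ on that ball. For $\delta\le1$ we have $\pi(\delta-\sin\delta)\ge0.498\,\delta^3$ and $\sinh\delta-\delta\le1.106(\delta-\sin\delta)$. Thus Lemma~\ref{Lem:Mean} gives
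\[
|\omega(x)|\le(3.63\,\A+2.43\,\A_*)/\delta^2.
\]
Multiplying by $\sqrt{2/3}$ proves (3).
\end{proof}

\section{Integrating the deformation}\label{Sec:Integrate}

We now construct the cone deformation, and then the bilipschitz maps along it.

\subsection{Existence of the deformation}

\begin{proposition}\label{Prop:Exists}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The manifold $Y$ is closed and hyperbolic, and $\Sigma\subset Y$ is a geodesic link whose components have lengths $m_j$.
\item[(b)] The manifold $Y$ is obtained by filling all cusps of a finite-volume hyperbolic 3-manifold, with cores $\Sigma$. The slopes have normalized lengths $L_j$, and $m_j=2\pi/L_j^2$.
\end{enumerate}
Suppose $m=\max_j m_j<1/50000$. Then $(Y,\Sigma)$ has a smooth family of admissible cone structures $M_\alpha$, for $0<\alpha\le2\pi$, such that
\begin{equation}\label{Eqn:Ratio}
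\frac1{1.2}<\frac{2\pi\,\ell_j(\alpha)}{\alpha\,m_j}<1.2.
\end{equation}
As $\alpha\to0$, the family converges to the complete structure on $Y-\Sigma$. In case (a), $M_{2\pi}=Y$.
\end{proposition}

\begin{proof}
In case (a), start at $\alpha=2\pi$, where the ratio in \eqref{Eqn:Ratio} is $1$. In case (b), start near $\alpha=0$, using Thurston's Dehn surgery theorem. The meridian of the torus of radius $r$ has squared normalized length $(\alpha/\ell_j)\tanh r$, so the ratio tends to $1$ as $\alpha\to0$. In both cases the first structures are admissible, by Meyerhoff's bounds.

Continue the family for as long as it is admissible and satisfies \eqref{Eqn:Ratio}. On this interval $\A_j\le1.2\,\alpha^2m_j/(2\pi)$. With $t=\log\alpha$ and $m_*=(\sum_j m_j^2)^{1/2}$, it follows that
\begin{equation}\label{Eqn:Integrals}
\A\le7.54\,m<\frac1{6250},\qquad\int\A\,dt\le3.77\,m,\qquad\int\A_*\,dt\le3.77\,m_*.
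\end{equation}
By Theorems~\ref{Thm:Hodge}(3) and~\ref{Thm:Pointwise}(2), the logarithm of the ratio in \eqref{Eqn:Ratio} has absolute value at most
\[
2348\cdot3.77\,m<0.178<\log1.2.
\]
The volumes are bounded, by the Schl\"afli formula $d\vol=-\frac12\sum_j\ell_j\,d\alpha$. So Theorem~\ref{Thm:Families}(2) extends the family to the end of the interval. If the angle there is positive, the limit is admissible and satisfies \eqref{Eqn:Ratio}. If the angle lies in $(0,2\pi)$, then Theorem~\ref{Thm:Families}(1) and Lemma~\ref{Lem:Persist} continue the family further. Hence the family exists for all $\alpha\in(0,2\pi]$.
\end{proof}

\subsection{Following points along the deformation}
We must make sure that points do not drift far into the tubes. Fix an angle $\alpha<2\pi$, and let $W=\partial_t+v$ have strain $\eta$, as in Theorem~\ref{Thm:Hodge}(1).

\begin{lemma}\label{Lem:Drift}
At points with $d(\cdot,\Sigma)\ge2.5$,
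\begin{equation}\label{Eqn:Strain}
\|\eta\|<1370\,\A+0.52\,\A/\ar.
\end{equation}
At such points in the closed tubes,
\begin{equation}\label{Eqn:Drift}
|W\log\ar|<7200\,\A+\A/\ar.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{Eqn:Strain} follows from Theorem~\ref{Thm:Pointwise}(1) and \eqref{Eqn:Norms}.

For \eqref{Eqn:Drift}, we compare $W$ with a model field $W_0$ on $U_j$. Let $W_0$ move the coordinates $(\theta,\zeta)$ linearly, at the rate given by Theorem~\ref{Thm:Hodge}(3), and let it move $r$ with velocity $-\coth2r-\re(b_j)\tanh r$. Differentiating the tube metric shows that the strain of $W_0$ is $\re(-\frac12\wm+b_j\wl)$. Since $W_0$ carries equidistant tori to equidistant tori, $W_0\log\ar$ is the trace of this strain along the torus. Hence
\[
|W_0\log\ar|=\left|\frac{\re b_j}{\cosh^2r}-\frac2{\sinh^22r}\right|\le32\,\A+\A/\ar.
\]

The difference $v'=W-W_0$ is a vector field on the tube, and $\sym\nabla v'=\re\omega_c$. Where $r\ge2$, Theorem~\ref{Thm:Pointwise} and \eqref{Eqn:Norms} give
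\[
\|\re\omega_c\|\le\sqrt{2/3}\,(1660+2.003\cdot1174)\,\A\le3276\,\A.
\]
Let $y$ have $r\ge2.5$, and let $\gamma$ be a shortest closed geodesic on the torus through $y$. The corresponding geodesic loop $c$ at $y$ has length $d_\gamma<0.962$, so it stays where $r\ge2$. The function $d_\gamma$ depends only on $r$. By the first variation formula,
\[
\langle v'(y),\partial_r\rangle\,\partial_rd_\gamma=\int_c(\sym\nabla v')(\dot c,\dot c).
\]
Equation \eqref{Eqn:Displace} gives $\partial_rd_\gamma\ge2\tanh r\tanh(d_\gamma/2)$. Therefore
\[
|\langle v'(y),\partial_r\rangle|\le\frac{d_\gamma/2}{\tanh(d_\gamma/2)}\,\coth r\cdot3276\,\A\le3575\,\A.
\]
Multiplying by $\partial_r\log\ar\le2.001$ and adding the bound for $W_0$ proves \eqref{Eqn:Drift}.
\end{proof}

The following definition records the properties that we will carry through geometric limits. It refers to a fixed $\epsilon\in(0,\log3]$.

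\begin{definition}\label{Def:Controlled}
Let $N,N'$ be hyperbolic manifolds or cone-manifolds, each with a numbered family of tubes or horocusps defining $\ar$. An embedding $\varphi$ of $\{\ar>1000m\}\subset N$ into $N'$ is $m$--\emph{controlled} if it satisfies the conclusions of Theorem~\ref{Thm:Thin}, and sends the part of the $j$th tube where $\ar<0.4$ into the $j$th tube or horocusp. It has \emph{thick distortion at most $Q$} if $\log\bilip(\varphi,y)\le Q$ whenever $y$ or $\varphi(y)$ has injectivity radius greater than $0.99\,\epsilon/2$.
\end{definition}

\begin{proposition}\label{Prop:Flow}
In Proposition~\ref{Prop:Exists}, let $0<\alpha_0<\alpha_1<2\pi$. Then there is an $m$--controlled map from $M_{\alpha_1}$ to $M_{\alpha_0}$. If $m<\epsilon^2/10^4$, it can be chosen with thick distortion at most $(15m+10m_*)/\epsilon^2$.
\end{proposition}

\begin{proof}
Work on the compact set of pairs $(t,x)$ with $\alpha_0\le e^t\le\alpha_1$ and $\ar\ge500m$. By \eqref{Eqn:Area} and \eqref{Eqn:Integrals}, these points have distance more than $2.5$ from $\Sigma$. For each $t$, we have a vector field $v$ such that $W=\partial_t+v$ and its strain satisfy \eqref{Eqn:Strain} and \eqref{Eqn:Drift} at time $t$. If $m<\epsilon^2/10^4$, the strain also satisfies Theorem~\ref{Thm:Pointwise}(3) with $\delta=\epsilon/1.15$.

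These are strict inequalities on compact sets, so the same $v$ satisfies them at nearby times. They are also convex conditions on $v$. A partition of unity in $t$ therefore produces a smooth field $W$ satisfying all of them at all times.

By \eqref{Eqn:Drift} and \eqref{Eqn:Integrals}, along a flow line in our compact set the function $\log\ar$ varies by at most
\[
3.77\,(7200\,m+1/500)<0.56<\log2.
\]
So a flow line that has $\ar>1000m$ at one time exists on the whole interval, and $\ar$ varies along it by a factor less than $2$. Let $\varphi$ be the resulting map. If a flow line passes through $y$, then \eqref{Eqn:Strain} bounds the logarithm of the distortion along it by
\[
3.77\,m\,\big(1370+1.04/\ar(y)\big)\le5200\,m+4m/\ar(y).
\]
Thus $\varphi$ is $m$--controlled.

Finally, suppose $m<\epsilon^2/10^4$, and let $y$ be a $(0.99\,\epsilon)$--thick point at either end of the interval. By Lemma~\ref{Lem:Thick}(1), we have $\ar>2000m$ on the ball of radius $0.99\,\epsilon/2$ about $y$. The flow is $1.12$--bilipschitz on this ball, because $5200m+4/2000<\log1.12$. By Lemma~\ref{Lem:Thick}(2), the flow line of $y$ stays $\delta$--thick. The logarithm of the distortion along it is then at most $3.77(3m+2m_*)/\delta^2\le(15m+10m_*)/\epsilon^2$.
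\end{proof}

\section{The drilling and filling theorems}\label{Sec:Drilling}

It remains to pass from closed cone-manifolds to tame manifolds. We follow the strategy of Futer, Purcell, and Schleimer, and use their approximation theorem.

\begin{theorem}[{\cite[Lemma 6.1 and Theorem 6.2]{FPS:tame}}]\label{Thm:Approx}
Let $\Sigma$ be a geodesic link in a tame hyperbolic 3-manifold $Y$. Then $Y-\Sigma$ has a hyperbolic structure $Z$ with the end invariants of $Y$.

Suppose further that $Y$ has infinite volume and that each component of $\Sigma$ is shorter than $\log3$. Then there are finite-volume hyperbolic manifolds $Y_n$, each made of four mirror copies of a chamber that contains a geodesic link $\Sigma_n$, with the following properties. The complement $Z_n$ of the four copies of $\Sigma_n$ is hyperbolic, and is likewise made of four chambers. For suitable basepoints, the first chambers of $Y_n$ and $Z_n$ converge geometrically to $Y$ and $Z$, and so do $Y_n$ and $Z_n$ themselves. The links $\Sigma_n$ converge to $\Sigma$, and the corresponding cusps of $Z_n$ converge to those of $Z$.
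\end{theorem}

We also need a compactness statement, similar to \cite[Theorem 5.1]{FPS:tame}.

\begin{lemma}\label{Lem:Limit}
Let $N_n\to N$ and $N_n'\to N'$ be geometric limits, smooth away from any singular loci. Suppose that the distinguished tubes and horocusps either leave every bounded set or converge to those of $N$ and $N'$, with matching numbering. Let $\varphi_n$ be $m_n$--controlled maps from $N_n$ to $N_n'$, where $m_n\to m\in(0,1/50000)$. Then there is an $m$--controlled map from $N$ to $N'$. If $\varphi_n$ has thick distortion at most $Q_n$ and $Q_n\to Q$, then the limit map has thick distortion at most $Q$.
\end{lemma}

\begin{proof}
The functions $\ar$ converge uniformly on compact sets. Choose $y$ in the first tube of $N$ with $\ar(y)=0.2$, and points $y_n\to y$. Then $\varphi_n(y_n)$ lies in the part of the first tube or horocusp where $0.1\le\ar\le0.4$. So it stays at bounded distance from the basepoint.

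The sets $\{\ar>1000m\}\subset N$ and $\{\ar>2000m\}\subset N'$ are connected. By Arzel\`a--Ascoli, after passing to a subsequence, $\varphi_n$ converges to a map $\varphi$ on the first set and $\varphi_n^{-1}$ converges on the second. The latter limit is a right inverse to $\varphi$. The image under $\varphi_n$ of a small ball contains a concentric ball of comparable radius. This shows that $\varphi$ is injective, and that the local bilipschitz bounds pass to the limit. The conditions on $\ar$ pass to the limit directly. So does the bound on thick distortion, since injectivity radii converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Thin}]
Let $m_*$ be the square root of the sum of the squared lengths of the components of $\Sigma$. We construct an $m$--controlled map from $Y$ to $Z$. When $m<\epsilon^2/10^4$, we also bound its thick distortion.

First suppose that $Y$ is closed. In Proposition~\ref{Prop:Flow}, let $\alpha_1\to2\pi$ and $\alpha_0\to0$. The tubes of $M_{\alpha_0}$ converge to the horocusps of $Z$ with the same boundary area. Lemma~\ref{Lem:Limit} gives the map, with thick distortion at most $(15m+10m_*)/\epsilon^2$.

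Next suppose that $Y$ has finite volume. Fill its cusps along slopes tending to infinity. By Thurston's theorem, the resulting closed manifolds converge to $Y$. They contain geodesic links converging to $\Sigma$. The complements of these links are the corresponding fillings of $Z$, so they converge to $Z$. The closed case and Lemma~\ref{Lem:Limit} give the map, with the same bound.

Finally, suppose that $Y$ has infinite volume. Apply the finite-volume case to the four copies of $\Sigma_n$ in the manifold $Y_n$ of Theorem~\ref{Thm:Approx}. The length of the longest component tends to $m$, and the quantity corresponding to $m_*$ tends to $2m_*$. For large $n$, each tube or horocusp lies in its own chamber, so those in the other three chambers leave every bounded set. Lemma~\ref{Lem:Limit} gives the map.

In all three cases, the thick distortion is at most
\begin{equation}\label{Eqn:ThickFinal}
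(15m+20m_*)/\epsilon^2\le35\,\ell/\epsilon^2.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $\varphi$ be the map just constructed, and let $\psi=\varphi^{-1}$. By Lemma~\ref{Lem:Thick}(1), an $\epsilon$--thick point of $Y$ or $Z$ has $\ar\ge0.66\,\epsilon^2$, and the ball of radius $\epsilon/2$ about it has $\ar\ge0.21\,\epsilon^2>2100m$. So $\varphi$ or $\psi$ is defined on this ball. It is $1.12$--bilipschitz there, because $5200m+4/1050<\log1.12$. By Lemma~\ref{Lem:Thick}(2), it sends the center to an $(\epsilon/1.12)$--thick point.

If $y$ or $\varphi(y)$ is $\epsilon$--thick, then $\ar(y)\ge0.33\,\epsilon^2$. Hence $\log\bilip(\varphi,y)\le(5200+13/\epsilon^2)\,m$. By \eqref{Eqn:ThickFinal}, it is also at most $35\,\ell/\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Filling}]
Note that $1.2\cdot2\pi/615^2<1/50000$. If every cusp is filled, the theorem is Proposition~\ref{Prop:Exists}(b) at $\alpha=2\pi$.

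Otherwise, fill the remaining cusps as well, along slopes tending to infinity. We obtain closed hyperbolic manifolds $Y_n$ whose cores form geodesic links $\Sigma_n\cup\Sigma_n'$. Here $\Sigma_n$ corresponds to the given slopes, and satisfies the stated length bounds. The manifold $Y_n-\Sigma_n'$ is the desired filling, and it has a hyperbolic structure $Y$ by Theorem~\ref{Thm:Approx}.

By Thurston's theorem, $Y_n$ converges to $Y$, and the tubes about $\Sigma_n'$ converge to horocusps. The links $\Sigma_n$ avoid those tubes, have lengths bounded above and below, and have embedded tubes of radius greater than $4$. So a subsequence converges smoothly to a geodesic link $\Sigma\subset Y$. For large $n$ the pair $(Y,\Sigma)$ is homeomorphic to $(Y_n-\Sigma_n',\Sigma_n)$, and the length bounds pass to the limit.
\end{proof}

\section{Sharpness}\label{Sec:Sharp}

The lower bound comes from comparing the displacements of an element and its square. For a parabolic isometry, these satisfy an exact relation. For a loxodromic isometry, the relation fails by an amount of order $m/\ar$.

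\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}]
All constants in this proof depend only on $Z$. Taking $\epsilon_0$ small excludes any given finite set of fillings. By Thurston's theorem, we may therefore assume that the equidistant tori in $Y$ with $r\ge2$ and $\ar\le0.8$, rescaled to unit area, lie in a fixed compact family.

Choose $C_0$ so large that those tori with area at least $e^{-5}C_0\epsilon^2$ have no closed geodesic shorter than $2\epsilon$. Let $y$ lie on the torus of area $C_0\epsilon^2$. Its radius $r$ satisfies $\sinh2r=C_0\epsilon^2/(\pi m)$, so $r\ge5$ if $c$ is small. For small $\epsilon_0$, equation \eqref{Eqn:Displace} and the Margulis lemma show that the $2$--neighborhood of this torus lies in $Y^{\ge\epsilon}$.

The torus has diameter $O(\epsilon)$. So for small $\epsilon_0$ there is a peripheral element $\gamma$ such that $(\theta_\gamma\sinh r,\ \zeta_\gamma\cosh r)$ lies within $1/10$ of $(0,1/2)$. Let $d_1\le0.6$ and $d_2\le1.2$ be the displacements of $\gamma$ and $\gamma^2$ at a lift $\tilde y$ of $y$. By \eqref{Eqn:Displace},
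\begin{align}
\sinh^2\frac{d_2}2-4\sinh^2\frac{d_1}2&=4\cosh^2r\,\sinh^4\frac{\zeta_\gamma}2-4\sinh^2r\,\sin^4\frac{\theta_\gamma}2\notag\\
&\ge\frac1{200\cosh^2r}\ \ge\ c_1\frac m{\epsilon^2}.\label{Eqn:Defect}
\end{align}

Now let $\varphi\colon Y^{\ge\epsilon}\hookrightarrow Z$ be $J$--bilipschitz. We may assume $J\le1.2$. The group of the torus is generated by two loops of length $O(\epsilon)$. For small $\epsilon_0$, their images are shorter than every closed geodesic of $Z$, so they are parabolic or trivial. They commute, and hence $\varphi_*\gamma$ is also parabolic or trivial. Let $\tilde\varphi$ be a lift of $\varphi$. The displacements $d_1',d_2'$ of $\varphi_*\gamma$ and its square at $\tilde\varphi(\tilde y)$ then satisfy
\[
\sinh(d_2'/2)=2\sinh(d_1'/2).
\]

The map $\tilde\varphi$ is locally $J$--bilipschitz on $B(\tilde y,2)$, so $d_1'\le Jd_1$. By path lifting, it has a $J$--Lipschitz local inverse on the ball of radius $2/J$ about $\tilde\varphi(\tilde y)$. This inverts $\tilde\varphi$ on $B(\tilde y,2/J^2)$, which contains $\gamma^2\tilde y$. Hence $d_2'\ge d_2/J$. It follows that
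\[
\sinh\frac{d_2}{2J}\le2\sinh\frac{Jd_1}2.
\]
Since $d_1$, $d_2$, and $J$ are bounded, the left side of \eqref{Eqn:Defect} is at most a universal constant times $\log J$. After decreasing $c$, we obtain $\log J\ge c\,m/\epsilon^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB:density} J.~Brock and K.~Bromberg, \emph{On the density of geometrically finite Kleinian groups}, Acta Math. \textbf{192} (2004), 33--93.

\bibitem{BB:inflex} J.~Brock and K.~Bromberg, \emph{Geometric inflexibility and 3-manifolds that fiber over the circle}, J. Topol. \textbf{4} (2011), 1--38.

\bibitem{Bromberg} K.~Bromberg, \emph{Hyperbolic cone-manifolds, short geodesics, and Schwarzian derivatives}, J. Amer. Math. Soc. \textbf{17} (2004), 783--826.

\bibitem{FPS:finite} D.~Futer, J.~S.~Purcell, and S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022), 1077--1188.

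\bibitem{FPS:tame} D.~Futer, J.~S.~Purcell, and S.~Schleimer, \emph{Effective drilling and filling of tame hyperbolic 3-manifolds}, Comment. Math. Helv. \textbf{97} (2022), 457--512; arXiv:2104.09983.

\bibitem{HJ} U.~Hamenst\"adt and F.~J\"ackel, \emph{Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, arXiv:2206.10438.

\bibitem{HK:rigidity} C.~D.~Hodgson and S.~P.~Kerckhoff, \emph{Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. \textbf{48} (1998), 1--59.

\bibitem{HK:universal} C.~D.~Hodgson and S.~P.~Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. (2) \textbf{162} (2005), 367--421.

\bibitem{HK:shape} C.~D.~Hodgson and S.~P.~Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. \textbf{12} (2008), 1033--1090.

\bibitem{Meyerhoff} R.~Meyerhoff, \emph{A lower bound for the volume of hyperbolic 3-manifolds}, Canad. J. Math. \textbf{39} (1987), 1038--1056.

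\bibitem{Thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
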